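\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\title{A consistency dichotomy for maximum a posteriori estimators\\ in non-parametric Bayesian inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a function $u$ from noisy data when the forward map is injective and $u$ is drawn from the prior. The posterior is then always consistent, by Doob's theorem. We ask whether the maximum a posteriori (MAP) estimator is consistent too.

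For log-concave series priors between the Laplace and the Gaussian case we give a complete answer. The MAP estimator is consistent in every injective linear problem if and only if the Onsager--Machlup functional of the prior is finite on the whole Cameron--Martin space. This fails for every Besov prior with $1\le p<2$. For these priors there is an injective linear problem in which the MAP estimator almost surely diverges in all Besov norms. The failure also occurs in ordinary imaging problems: in motion deblurring and in sparse-angle X-ray tomography, the $B^s_1$ MAP estimate of a H\"older continuous image blows up in the supremum norm when $2<s<5/2$. On the other hand, an arbitrarily small smoothing of the $\ell^1$ penalty restores consistency in all injective linear problems at once. For nonlinear forward maps, even Gaussian priors can give inconsistent MAP estimators.
\end{abstract}

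\section{Introduction}

Let $X$ be a separable Banach space of functions and $Y$ a separable Hilbert space. We wish to recover $u\in X$ from
\begin{equation}\label{e:model}
y=\G(u)+\eps W,
\end{equation}
where $\G:X\to Y$ is known, $W$ is Gaussian white noise on $Y$, and $\eps$ is the noise level. The Bayesian approach equips $u$ with a prior $\mu$, formally proportional to $\exp(-J(u))$. In large problems the posterior is usually summarized by the maximum a posteriori (MAP) estimator. This is the minimizer, for $\lambda=\eps^2$, of
\begin{equation}\label{e:I}
I(v)=\tfrac12\|\G(v)\|_Y^2-\la y,\G(v)\ra+\lambda J(v).
\end{equation}
The Besov priors of \cite{LSS} have $J(v)=\|v\|^p_{B^s_p}$. The case $p=1$ is popular in imaging because its MAP estimates are sparse \cite{Sparse}.

The minimizers of \eqref{e:I} have been identified with modes of the posterior in \cite{DLSV,Kre,Lam} for Gaussian priors, in \cite{HB} for $p>1$, and by Agapiou, Burger, Dashti and Helin \cite{ABDH} for $p=1$. The present paper concerns the next question: does this mode approach the unknown as $\eps\to0$?

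\subsection{Consistency at typical unknowns}

When $J(u)<\infty$, the answer is yes for injective $\G$ and a suitable $\lambda$. See \cite{DLSV,ABDH}, and \cite{NGW,AW} for rates. However, the set $\{J<\infty\}$ has prior probability zero, so these results say nothing about the functions that the prior actually generates. For $J(u)=\infty$, the general results of \cite{DLSV,ABDH} give convergence only of $\G(\hat u)$. The theory of oversmoothing penalties \cite{HM,CHY,MH} recovers $u$ itself, but it requires matching upper and lower smoothing bounds on $\G$.

The posterior needs no such assumptions. If $\G$ is injective and $u$ is drawn from $\mu$, then the posterior and its mean converge to $u$ \cite{Doob}. For a Gaussian prior and linear $\G$, the mode equals the mean and inherits this property. Otherwise the relative merits of mode and mean have long been debated \cite{Nik,BL}. In particular, \cite{GCD} shows that $\ell^1$ minimization recovers Laplace distributed vectors poorly from undersampled Gaussian measurements. To our knowledge, it was not known whether a convex MAP estimator can be inconsistent in an injective linear problem with a correctly specified prior.

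\subsection{Review of the main results}

Two spaces are attached to a series prior. One is the Cameron--Martin space $H$ of admissible shifts. The other is the domain $F$ of the Onsager--Machlup functional $J$. For the $B^s_1$ prior they were computed in \cite{ABDH} to be $H=B^{s-d/2}_2$ and $F=B^s_1$, which are different. We show that this gap decides consistency.

\begin{enumerate}
\item[a)] The MAP estimator is consistent in all injective linear problems if and only if $F=H$ (theorem \ref{t:main}). Among Besov priors with $1\le p\le2$, only the Gaussian one has this property.
\item[b)] If the penalty is smooth at the origin, every coefficient of the estimator obeys a tail bound that depends neither on $\G$ nor on the noise level (theorem \ref{t:pos}). Consequently, replacing $|x|$ by $\sqrt{x^2+\delta^2}$ restores consistency for any fixed $\delta>0$.
\item[c)] The negative half is a case of a general result that needs neither independence nor convexity (theorem \ref{t:neg}). It also covers Cauchy priors, and Gaussian priors with nonlinear $\G$.
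\item[d)] The $B^s_1$ MAP estimator blows up in motion deblurring and in X-ray tomography (theorems \ref{t:blur} and \ref{t:xray}).
\end{enumerate}

The mechanism is visible in a single measurement. Let $u_0,\dots,u_n$ be independent Laplace variables, and observe $u_0+Rn^{-1/2}(u_1+\dots+u_n)$ with $1\ll R<\sqrt n$. The posterior correctly regards the sum as noise of size $R$. The solution of minimal $\ell^1$ norm attributes the whole observation to $u_0$, and so makes an error of size $R$.

Some of the ingredients have precedents. That a sparse fit must concentrate the energy of the data in a few large coefficients is the idea behind the lower bounds of \cite{CL}. We count nonzero coefficients by a localized form of the degrees of freedom identity for the Lasso \cite{TT}. Poincar\'e-type inequalities were applied to coordinates of strongly convex M-estimators in \cite{LBE}, under conditions on the design. Our nonlinear example is related to the failure of joint MAP estimation in blind deconvolution \cite{LWDF}.

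\subsection{Notation}

The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. The symbols $\P$ and $\E$ refer to the joint law of the independent pair $(u,W)$. We write $\|\cdot\|$ for the norm of $Y$, and $W(q)=\la W,q\ra$.

\subsection{Organization of the paper}

Section \ref{s:priors} introduces the priors and estimators. Section \ref{s:main} states the main results, and section \ref{s:imaging} treats deblurring and tomography. The proofs are collected in section \ref{s:proofs}.

\section{Series priors and their MAP estimators}\label{s:priors}

\subsection{Definition and basic properties}

Let $\{\psi_\ell\}_{\ell\ge1}$ be a sufficiently regular periodized tensor product Daubechies basis of $L^2(\T^d)$, enumerated by increasing level. Fix $r\in\R$ and put
\[
\gamma_\ell=\ell^{-r/d-1/2},\qquad e_\ell=\gamma_\ell\psi_\ell,\qquad v=\sum_\ell v_\ell e_\ell .
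\]
Throughout, $v_\ell$ denotes this normalized coefficient, and $P_mv=\sum_{\ell\le m}v_\ell e_\ell$. The Besov sequence norms are
\[
\|v\|_{B^t_q}^q=\sum_\ell \ell^{-1-q(r-t)/d}|v_\ell|^q,\qquad
\|v\|_{B^t_\infty}=\sup_\ell \ell^{-(r-t)/d}|v_\ell|.
\]
For $t>0$ below the regularity of the basis, $B^t_\infty$ is the H\"older--Zygmund space. We take $X=B^{t_0}_{q_0}$ with any $t_0<r$ and $1\le q_0<\infty$.

\begin{definition}
A function $V:\R\to[0,\infty)$ is an \emph{admissible potential} if it is even and convex, $V(0)=0$, $V\not\equiv0$, and $V'$ exists and is concave on $(0,\infty)$. The associated \emph{series prior} $\mu$ is the law of $u=\sum u_\ell e_\ell$, where the $u_\ell$ are independent with density proportional to $e^{-V}$. We set
\[
J(v)=\sum_\ell V(v_\ell),\qquad F=\{J<\infty\},\qquad H=\Big\{v:|v|_H^2=\sum_\ell v_\ell^2<\infty\Big\},
\]
and $L=\lim_{x\downarrow0}V'(x)/x\in(0,\infty]$.
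\end{definition}

The $B^s_p$ prior with $1\le p\le2$ has $V(x)=|x|^p$ and $r=s-d/p$. The elastic net, Huber and logistic potentials are admissible too. Draws from $\mu$ lie in $B^t_\infty$ for all $t<r$, and their norms have all moments. The space $H=B_2^{r+d/2}$ consists of the shifts under which $\mu$ is quasi-invariant \cite{Shepp}. For the identification of $J$ as an Onsager--Machlup functional, see \cite{ABDH,AKLS}.

\begin{lemma}\label{l:basic}
Let $V$ be admissible.
\begin{itemize}
\item[i)] We have $J(v)\ge c(|v|_H-1)$. The sublevel sets of $J$ are compact in $X$, and $\mu(F)=0$.
\item[ii)] If $L<\infty$, then $V'$ is $L$-Lipschitz on $\R$ and $F=H$. If $L=\infty$, then $V(x)/x^2\to\infty$ as $x\to0$ and $F\subsetneq H$.
\end{itemize}
\end{lemma}

\subsection{The posterior and the estimator}

We write $\hat u$ for a minimizer of \eqref{e:I}, and call it a MAP estimator when $\lambda=\eps^2$. We allow any $\lambda\ge\eps^2$, so as to include the rescaled priors of \cite{NGW,AW} and noise-free data.

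\begin{lemma}\label{l:exist}
Let $V$ be admissible and $\G:X\to Y$ bounded and linear. Almost surely, $b=(\la y,\G e_\ell\ra)_\ell$ is square summable and $I$ has a minimizer. If $\G$ is injective or $V$ is strictly convex, the minimizer is unique and its coefficients depend continuously on $b\in\ell^2$.
\end{lemma}

The benchmark for what follows is this version of Doob's theorem.

\begin{proposition}\label{p:doob}
Let $u$ be an integrable random element of a separable Banach space $Z$, and let $\G:Z\to Y$ be injective and Borel. Then $\E\|\E[u|y]-u\|_Z\to0$ as $\eps\to0$. The same holds with a draw from the posterior in place of $\E[u|y]$.
\end{proposition}

\section{Main results}\label{s:bip}\label{s:main}

\subsection{The dichotomy}

\begin{theorem}\label{t:main}
Let $u$ be drawn from the series prior with an admissible potential $V$. The following are equivalent:
\begin{itemize}
\item[i)] $F=H$;
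\item[ii)] $L<\infty$;
\item[iii)] for every $Y$ and every injective bounded linear $\G:X\to Y$, the MAP estimator converges to $u$ in $X$, in probability, as $\eps\to0$.
\end{itemize}
If these conditions fail, there is an injective bounded linear $\G:X\to\ell^2$ such that, almost surely,
\[
\lim_{\lambda\to0}\ \inf_{0\le\eps\le\sqrt\lambda}\|\hat u\|_{B^t_q}=\infty\qquad\text{for all }t\in\R,\ 1\le q\le\infty .
\]
\end{theorem}

The divergence is simultaneous in $\lambda$ and $\eps$. Hence it persists for any choice of $\lambda\ge\eps^2$ tending to zero, even one that uses the data or the truth. Each half of the theorem holds in greater generality, as we now describe.

\subsection{Consistency for smooth penalties}

Here the penalty need not match the law of $u$. Recall that a law on $\R^n$ has Poincar\'e constant at most $C_P$ if $\operatorname{Var}f\le C_P\E|\nabla f|^2$ for all Lipschitz $f$.

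\begin{theorem}\label{t:pos}
Suppose that $u$ and $-u$ have the same law, and that $(u_1,\dots,u_n)$ has Poincar\'e constant at most $C_P$ for every $n$. Let $J$ be given by an admissible potential with $L<\infty$. Let $\G:X\to Y$ be bounded and linear, and let $\eps^2\le\lambda$.
\begin{itemize}
\item[i)] If $\G$ is injective or $V$ is strictly convex, then
\[
\P(|\hat u_\ell|>R)\le Ce^{-c\sqrt R}\qquad\text{for all }\ell\ge1,\ R>0,
\]
where $c,C$ depend only on $V$ and $C_P$. In particular, for $t<r$ and $1\le m<\infty$, $\E\|\hat u\|^m_{B^t_\infty}$ is bounded uniformly in $\G$, $\eps$ and $\lambda$.
\item[ii)] If $\G$ is injective, then $\E\|\hat u-u\|_{B^t_\infty}^m\to0$ as $\lambda\to0$, for all $t<r$ and $1\le m<\infty$.
\end{itemize}
\end{theorem}

Every series prior of section \ref{s:priors} satisfies the hypothesis on $u$. Indeed, log-concave laws on $\R$ satisfy a Poincar\'e inequality \cite{Bob}, and the inequality tensorizes. By the recently proved Kannan--Lov\'asz--Simonovits conjecture \cite{BKL}, so does every symmetric log-concave law whose coefficients have a covariance bounded on $\ell^2$.

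\begin{corollary}\label{c:smooth}
Let $u$ be drawn from the $B^s_1$ prior and fix $\delta>0$. The estimator with penalty $\sum_\ell\big((v_\ell^2+\delta^2)^{1/2}-\delta\big)$ is consistent in $B^t_\infty$ for every $t<s-d$, in every injective bounded linear problem.
\end{corollary}

Thus the smoothed penalty, which does not match the prior, always recovers $u$, while the exact one need not.

\subsection{Inconsistency for general priors and penalties}

In this subsection $\mu$ is any Borel probability measure on $X$. A \emph{penalty} is a function $J:X\to[0,\infty]$ that has compact sublevel sets and is finite and continuous on each space $P_mX$.

\begin{definition}\label{d:hidden}
The pair $(\mu,J)$ has \emph{hidden functionals} if there is a probability measure $\nu$ on $\R$ with $\nu(\{0\})=0$ and the following property. For every $m$ there are Lipschitz functions $f_n:X\to\R$ with $f_n(0)=0$, each depending on finitely many coefficients, all of index greater than $m$, such that
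\begin{itemize}
\item[a)] $f_n\to0$ uniformly on each sublevel set of $J$;
\item[b)] the law of $f_n$ under $\mu$ converges weakly to $\nu$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:neg}
Suppose that $(\mu,J)$ has hidden functionals, and let $u\sim\mu$. There is an injective Lipschitz map $\G:X\to\ell^2$, which is linear if the hidden functionals are, such that the following holds almost surely. The functional $I$ has minimizers whenever $\eps^2\le\lambda\le1$, and
\[
\sup_\ell e^{-\ell}|\hat u_\ell|\longrightarrow\infty\qquad\text{as }\lambda\to0,
\]
uniformly over $0\le\eps\le\sqrt\lambda$ and over all minimizers.
\end{theorem}

\begin{proposition}\label{p:hidden}
Linear hidden functionals exist in each of the following cases:
\begin{itemize}
\item[i)] $(\mu,J)$ is given by an admissible potential with $L=\infty$;
\item[ii)] the $u_\ell$ are independent standard Cauchy variables, $J(v)=\sum\log(1+v_\ell^2)$, and $t_0<r-d$;
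\item[iii)] $\mu$ is centred and log-concave, $J$ is an even convex penalty with $J(0)=0$, and the linear span of $\{J<\infty\}$ does not contain
\[
H_\mu=\{h\in X:\ |g(h)|\le C_h\|g\|_{L^2(\mu)}\text{ for all }g\in X^*\}.
\]
\end{itemize}
Nonlinear hidden functionals exist for every admissible potential, including $V(x)=x^2$.
\end{proposition}

\begin{remark}
The proof of theorem \ref{t:neg} is unchanged if only finitely many components of $y$ are observed, provided their number grows fast enough as $\lambda\to0$. For the $B^s_1$ prior, $X=B^{t_0}_1$ and $\lambda=\eps^2$, we are then in the setting of \cite{ABDH}. There the minimizers of $I$ are exactly the strong and the weak modes of the posterior. So it is the mode itself that diverges.
\end{remark}

\begin{remark}
Besov priors with $p>2$ are not admissible, and we do not decide their consistency.
\end{remark}

\section{Connections to imaging}\label{s:imaging}

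The operator in theorem \ref{t:neg} is built for the purpose. We now turn to standard ones. In this section $d=2$, $u$ is drawn from the $B^s_1$ prior with $s>2$, and $J(v)=\|v\|_{B^s_1}=\sum|v_\ell|$. Thus $u$ is H\"older continuous.

Consider first horizontal motion blur on $X=Y=L^2(\T^2)$,
\begin{equation}\label{e:blur}
\G v(z_1,z_2)=\int_\T\kappa(z_1-z)\,v(z,z_2)\,dz,\qquad \hat\kappa(0)=1,\quad 0<|\hat\kappa(n)|\le C(1+|n|)^{-a}.
\end{equation}
This operator is injective. A Gaussian kernel satisfies the condition for every $a$.

\begin{theorem}\label{t:blur}
Let $s-\frac52<t<s-2$ and $\beta<\frac{2t-2s+5}{4s-3}$. There is $a_0=a_0(s,t,\beta)$ such that, for $a\ge a_0$ in \eqref{e:blur} and $\eps^2\le\lambda\le\eps$,
\[
\P\big(\|\hat u\|_{B^t_\infty}\ge\lambda^{-\beta}\big)\to1\qquad\text{as }\eps\to0 .
\]
In particular, if $2<s<\frac52$ and $a$ is large, then $\|\hat u\|_{L^\infty}\to\infty$ in probability at a polynomial rate.
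\end{theorem}

In the same problem, the posterior mean and the smoothed estimator converge to $u$ in $B^t_\infty$, by proposition \ref{p:doob} and corollary \ref{c:smooth}.

For tomography we view $u$ as a function on $[0,1]^2$ and observe its integrals along lines. We take $t_0>2/q_0$, so that these integrals are continuous on $X$.

\begin{theorem}\label{t:xray}
Let $2<s<\frac52$.
\begin{itemize}
\item[i)] Suppose that noisy integrals along $N=o(n^{7/2-s})$ lines are observed, among them the lines $z_2=i/n$, $0\le i<n$. There is $b=b(s)$ such that, if $\eps^2\le\lambda\le n^{-b}$, then $\|\hat u\|_{L^\infty}\to\infty$ in probability as $n\to\infty$. This holds uniformly over the extreme points $\hat u$ of the set of minimizers.
\item[ii)] There is a sequence of lines whose integrals determine every continuous function and for which the following holds almost surely. If $u_n^*$ is any function of minimal $B^s_1$ norm with the same integrals as $u$ along the first $n$ lines, then $\|u_n^*\|_{B^t_1}\to\infty$ for every $t\in\R$.
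\end{itemize}
\end{theorem}

Part i) covers the usual parallel beam geometry with $n$ lines per angle and $o(n^{5/2-s})$ angles. There the smoothed estimator remains bounded, by theorem \ref{t:pos}. In part ii), the functions $u_n^*$ include all zero-noise limits of the MAP estimators for $n$ lines. The conditional means given the same integrals converge uniformly to $u$, by the martingale convergence theorem.

\section{Proofs}\label{s:proofs}

We use two standard facts. Linear functionals of log-concave random vectors are log-concave \cite{Bor}, and a log-concave density on $\R$ with variance $\sigma^2$ is bounded by $1/\sigma$. Also, under a law with Poincar\'e constant $C_P$, a centred $1$-Lipschitz function $f$ satisfies
\begin{equation}\label{e:GM}
\P(f\ge\rho)\le C\exp(-c\rho/\sqrt{C_P})
\end{equation}
with universal constants. This is the Gromov--Milman inequality \cite[section 3.1]{Led}.

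\subsection{Proofs of results in section \ref{s:priors}}

\begin{proof}[Proof of lemma \ref{l:basic}]
On $(0,\infty)$ the function $V'$ is nonnegative, nondecreasing and concave. Hence $V'(x)/x$ is nonincreasing, $V'(1)>0$, and $V'(x)\ge V'(1)\min(x,1)$. It follows that $V(x)\ge cx^2/\max(1,|x|)$, and so
\[
J(v)\ge c\,|v|_H^2/\max(1,|v|_H)\ge c(|v|_H-1).
\]
Sublevel sets are therefore bounded in $H$, which embeds compactly in $X$. They are closed by Fatou's lemma. Since $u_\ell\not\to0$ almost surely, $\mu(F)=0$.

We have $V(x)/x^2\to L/2$ as $x\to0$. If $L<\infty$, then $V'(0+)=0$, and by concavity all slopes of $V'$ lie in $[0,L]$. Thus $V'$ is $L$-Lipschitz and $J\le L|\cdot|_H^2/2$. If $L=\infty$, choose $x_k\in(0,2^{-k})$ with $V(x_k)\ge2^kx_k^2$. The sequence in which each $x_k$ is repeated $\lceil2^{-k}x_k^{-2}\rceil$ times defines an element of $H\setminus F$.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:exist}]
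Let $A=\G|_H$. Averaging over independent signs gives
\[
\sum_\ell\|\G e_\ell\|^2=\E\Big\|\G\sum_\ell\pm e_\ell\Big\|^2\le\|\G\|^2\Big\|\sum_\ell e_\ell\Big\|_X^2<\infty .
\]
So $A$ is Hilbert--Schmidt. Almost surely $b=A^*\G u+\eps A^*W$ lies in the closure of the range of $A^*$ in $H\simeq\ell^2$, and
\[
I(v)=\tfrac12\|Av\|^2-\la b,v\ra_H+\lambda J(v).
\]
Write $b=A^*z+b'$ with $|b'|_H\le\lambda c/4$, where $c$ is as in lemma \ref{l:basic}. Then
\[
I(v)\ge-\tfrac12\|z\|^2+\tfrac12\lambda c|v|_H-\lambda c,
\]
and this bound survives perturbations of $b$ of norm at most $\lambda c/4$. As $I$ is weakly lower semicontinuous, a minimizer exists. Under either additional assumption $I$ is strictly convex on $F$, so the minimizer is unique. If $b_n\to b$, the corresponding minimizers are eventually bounded in $H$ and each of their weak limit points minimizes $I$. Hence they converge weakly.
\end{proof}

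\begin{proof}[Proof of proposition \ref{p:doob}]
Realize the data as $y_\eps=\G(u)+B_{\eps^2}$ with a cylindrical Brownian motion $B$. By independence of increments, $\E[u|y_\eps]=\E[u|\mathcal F_\eps]$, where $\mathcal F_\eps=\sigma(y_{\eps'}:\eps'\ge\eps)$. These $\sigma$-algebras increase as $\eps\downarrow0$, and $\G(u)$ is measurable with respect to their limit. By the Lusin--Souslin theorem, so is $u$. The martingale convergence theorem gives the first claim. A posterior draw has the same conditional law as $u$ given $y$, so the second claim follows from the triangle inequality.
\end{proof}

\subsection{Proofs of results in section \ref{s:main}}

\begin{proof}[Proof of theorem \ref{t:pos}]
i) By \eqref{e:GM}, the $u_\ell$ have uniformly bounded moments of all orders. In particular $u\in X$ almost surely, and lemma \ref{l:exist} applies. Put $\eta=(V'(\hat u_\ell))_\ell\in H$. The optimality condition is
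\begin{equation}\label{e:EL}
\la\G(\hat u-u)-\eps W,\G h\ra+\lambda\la\eta,h\ra_H=0\qquad\text{for all }h\in H.
\end{equation}

First replace $u$ by $P_nu$, and $W$ by its projection onto the first $n$ vectors of an orthonormal basis of $Y$ (onto all of them if there are fewer). Then $\hat u$ is a function of a finite-dimensional random vector $\omega=(u,W)$, and this function is odd by uniqueness. The law of $\omega$ is symmetric, with Poincar\'e constant at most $\max(C_P,1)$.

Take two values of $\omega$, and let $\Delta$ denote the difference of the corresponding quantities. Put
\[
D=\la\Delta\eta,\Delta\hat u\ra_H,\qquad g=\G(\Delta\hat u-\Delta u).
\]
Since $V'$ is nondecreasing and $L$-Lipschitz, every term of the sum $D$ is nonnegative and $|\Delta\eta|_H^2\le LD$. Subtract the two equations \eqref{e:EL}, with $h=\Delta\hat u-\Delta u$. This gives
\begin{align*}
\|g\|^2+\lambda D&=\lambda\la\Delta\eta,\Delta u\ra_H+\eps\la\Delta W,g\ra\\
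&\le\tfrac\lambda2D+\tfrac{\lambda L}2|\Delta u|_H^2+\|g\|^2+\tfrac{\eps^2}4\|\Delta W\|^2 .
\end{align*}
As $\eps^2\le\lambda$, we obtain a bound in which $\G$ no longer appears:
\begin{equation}\label{e:key}
D\le(L+1)|\Delta\omega|^2 .
\end{equation}

Let $R\ge1$ and $E=\{\omega:\hat u_\ell>R\}$, which we may assume nonempty. Then $-E=\{\omega:\hat u_\ell<-R\}$. If one value of $\omega$ lies in $E$ and the other in $-E$, the $\ell$-th term of $D$ is at least $4RV'(R)\ge4RV'(1)$. By \eqref{e:key}, the distance between $E$ and $-E$ is at least $c\sqrt R$. The function
\[
f=\tfrac12\big(\operatorname{dist}(\cdot,-E)-\operatorname{dist}(\cdot,E)\big)
\]
is $1$-Lipschitz and odd, hence centred, and $f\ge c\sqrt R/2$ on $E$. Now \eqref{e:GM} gives $\P(E)=\P(-E)\le Ce^{-c\sqrt R}$.

As $n\to\infty$, the truncated vectors $b$ converge almost surely in $\ell^2$. Lemma \ref{l:exist} and Fatou's lemma transfer the tail bound to $\hat u$. The moment bound follows from
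\begin{equation}\label{e:sum}
\E\|v\|_{B^t_\infty}^m\le\sum_\ell\ell^{-m(r-t)/d}\,\E|v_\ell|^m ,
\end{equation}
in which the weights are summable for large $m$.

ii) Fix $t'\in(t_0,r)$. The space $B^{t'}_\infty$ embeds compactly in $X$, so by i) the laws of $\hat u-u$ are tight in $X$. Let $Z$ be a limit in law along a sequence with $\lambda\to0$. By \eqref{e:EL} and i), for each $\ell$,
\[
\la\G(\hat u-u),\G e_\ell\ra=\eps W(\G e_\ell)-\lambda V'(\hat u_\ell)\to0\quad\text{in probability}.
\]
Hence $\G Z$ is almost surely orthogonal to every $\G e_\ell$. It lies in their closed span, so $\G Z=0$ and $Z=0$. Thus $\hat u_\ell-u_\ell\to0$ in probability, and by i) in every $L^m$. Dominated convergence in \eqref{e:sum} finishes the proof.
\end{proof}

Corollary \ref{c:smooth} follows, since its potential is admissible with $L=1/\delta$.

\begin{proof}[Proof of theorem \ref{t:neg}]
We use a gliding hump construction. At each stage one coefficient is measured with a large hidden functional added to it. The coefficients on which that functional depends are measured only after the next such contaminated measurement has taken effect.

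\emph{Step 1: the measurements.} Choose $Z_k>1$ with $\nu(1/Z_k<|x|<Z_k)>1-2^{-k}$. We construct indices $1=\ell_1<2=\ell_2<\ell_3<\cdots$ and functionals $f_k$ recursively. As soon as $\ell_k$ is known, choose $q_k$ and define $R_k$ by
\begin{equation}\label{e:qk}
\mu\Big(\max_{\ell\le\ell_k}|u_\ell|\le q_k\Big)>1-2^{-k},\qquad R_k=Z_k(ke^{\ell_k}+q_k+2).
\end{equation}
Given $\ell_1,\dots,\ell_{k+1}$, put
\begin{gather*}
C_k=\max\Big\{J(v):v\in P_{\ell_{k+1}}X,\ \max_\ell|v_\ell|\le q_{k+1}+R_kZ_k+R_{k+1}Z_{k+1}\Big\},\\
C_k'=2(C_k+\ell_{k+1}^2+8).
\end{gather*}
By definition \ref{d:hidden}, there is $f_k$, depending only on indices greater than $\ell_{k+1}$, such that
\begin{equation}\label{e:fk}
R_k|f_k|\le1\ \text{ on }\{J\le C_k'\},\qquad \mu(1/Z_k<|f_k|<Z_k)>1-2^{-k}.
\end{equation}
Let $\ell_{k+2}>\ell_{k+1}$ exceed all indices on which $f_k$ depends. This completes the recursion.

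Define
\[
T_{\ell_k}(v)=v_{\ell_k}+R_kf_k(v),\qquad T_\ell(v)=v_\ell\quad\text{for }\ell\notin\{\ell_1,\ell_2,\dots\}.
\]
No $f_k$ depends on any $v_{\ell_j}$, so the numbers $T_\ell(v)$ determine $v$. Let $L_\ell\ge1$ be a Lipschitz constant of $T_\ell$.

\emph{Step 2: the sensitivities.} Put
\[
N_n=n^3+C_1+\dots+C_n,\qquad \rho_n=n+\sup\{\|v\|_X:J(v)\le N_n\}.
\]
Set $\tau_1=1$ and, recursively,
\[
\lambda_k=\min\Big\{\frac1k,\frac{\tau_{\ell_k}^2}{2C_k'}\Big\},\qquad
\tau_\ell=\frac{\min\{\lambda_k:\ell_k<\ell\}}{2^\ell\,\ell L_\ell\rho_\ell}\quad(\ell\ge2).
\]
The map $\G(v)=(\tau_\ell T_\ell(v))_\ell$ is injective and Lipschitz, and it is linear if the $f_k$ are.

Write $W=(w_\ell)$ and $h_\ell(v)=\tau_\ell(T_\ell(v)-T_\ell(u))$. Up to an additive constant, $I$ equals
\[
\tilde I(v)=\sum_\ell\big(\tfrac12h_\ell(v)^2-\eps w_\ell h_\ell(v)\big)+\lambda J(v).
\]
Almost surely there is $n_0$ such that $\|u\|_X\le n$ and $\sum_{\ell\le n}w_\ell^2\le n^2$ for all $n\ge n_0$. In particular $|w_\ell|\le\ell$ for $\ell\ge n_0$. By the choice of $\tau_\ell$,
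\begin{equation}\label{e:tail}
\sum_{\ell>n}\ell\,|h_\ell(v)|\le\lambda_j\qquad\text{if }n\ge\max(n_0,\ell_j)\text{ and }J(v)\le N_n .
\end{equation}
Using $\frac12h^2-\eps wh\ge\frac14h^2-\eps^2w^2$ and $\eps^2\le\lambda\le1$, we get under the same conditions
\begin{equation}\label{e:lower}
\tilde I(v)\ge\tfrac14\sum_{\ell\le n}h_\ell(v)^2+\lambda J(v)-\lambda n^2-\lambda_j .
\end{equation}
Taking $j=1$ and $n=\lceil J(v)^{1/3}\rceil$ shows that $\tilde I(v)\to\infty$ as $J(v)\to\infty$. The function $\tilde I-\lambda J$ is continuous and $J$ has compact sublevel sets. Hence minimizers exist.

\emph{Step 3: divergence.} By the Borel--Cantelli lemma, the events in \eqref{e:qk} and \eqref{e:fk} almost surely hold for all large $k$. Given a small $\lambda$, let $k$ be the largest index with $\lambda_k\ge\lambda$. Then $\lambda_{k+1}<\lambda\le\lambda_k$, and $k\to\infty$ as $\lambda\to0$.

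Define $v^*\in P_{\ell_{k+1}}X$ by $v^*_\ell=T_\ell(u)$ for $\ell\in\{\ell_k,\ell_{k+1}\}$, and $v_\ell^*=u_\ell$ for the other $\ell\le\ell_{k+1}$. We have $f_j(v^*)=f_j(u)$ for $j<k$, and $f_j(v^*)=0$ for $j\ge k$. Therefore $h_\ell(v^*)=0$ for all $\ell\le\ell_{k+1}$. Moreover $J(v^*)\le C_k$. By \eqref{e:tail} with $n=\ell_{k+1}$ and $j=k+1$,
\[
\tilde I(v^*)\le\lambda(C_k+2).
\]

Let $\hat u$ be a minimizer. Apply \eqref{e:lower} with $j=k+1$ and $n=\max(\ell_{k+1},\lceil J(\hat u)^{1/3}\rceil)$. Since $(x+1)^2\le x^3/2+5$ for $x\ge0$, we have $n^2\le\ell_{k+1}^2+J(\hat u)/2+5$. Thus
\[
\tfrac14h_{\ell_k}(\hat u)^2+\tfrac\lambda2J(\hat u)\le\lambda(C_k+\ell_{k+1}^2+8)=\tfrac\lambda2C_k'.
\]
This has two consequences. First, $J(\hat u)\le C_k'$, so $R_k|f_k(\hat u)|\le1$. Second, $h_{\ell_k}(\hat u)^2\le2\lambda_kC_k'\le\tau_{\ell_k}^2$, so $|T_{\ell_k}(\hat u)-T_{\ell_k}(u)|\le1$. Therefore
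\[
|\hat u_{\ell_k}|\ge R_k|f_k(u)|-|u_{\ell_k}|-2\ge R_k/Z_k-q_k-2=ke^{\ell_k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of proposition \ref{p:hidden}]
The sums defining $f_n$ below run over $m<\ell\le m+n$.

i) Take $f_n(v)=n^{-1/2}\sum v_\ell$. Condition b) is the central limit theorem. Jensen's inequality gives $nV(f_n(v)/\sqrt n)\le J(v)$. For every $x>0$ we have $nV(x/\sqrt n)\to\infty$, by lemma \ref{l:basic}. As $V$ is even and nondecreasing on $[0,\infty)$, condition a) follows.

ii) Almost surely $|u_\ell|\le\ell^{1+\delta}$ eventually, for each $\delta>0$, so $u\in X$. Since $|v|_H^2\le e^{J(v)}$, the function $J$ is a penalty. The functional $f_n(v)=n^{-1}\sum v_\ell$ is bounded by $n^{-1/2}|v|_H$, and it is standard Cauchy under $\mu$.

iii) Let $K=\{J\le1\}$. By convexity, $\{J\le n\}\subset nK$ for $n\ge1$, so the span of $\{J<\infty\}$ is $\bigcup_nnK$. Take $h\in H_\mu$ outside this set. By the Hahn--Banach theorem there are $g_n\in X^*$ with $g_n(h)=1$ and $\sup_K|g_n|\le1/n$. Then $\|g_n\|_{L^2(\mu)}\ge1/C_h$. Hence $\tilde g_n=g_n/\|g_n\|_{L^2(\mu)}$ tends to zero uniformly on sublevel sets.

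The laws of the $\tilde g_n$ are centred, with unit variance and densities bounded by one. Along a subsequence they converge to a law $\nu$ without atoms. Fix $m$. As $\tilde g_n(e_\ell)\to0$ for each $\ell$, we have $\tilde g_n\circ P_m\to0$ in $X^*$. Also $P_{m'}$ tends to the identity as $m'\to\infty$, pointwise and uniformly on $K$. So $f_n=\tilde g_n\circ(P_{m_n}-P_m)$ satisfies a) and b) if $m_n$ grows fast enough.

For the last statement, take $f_n(v)=n^{-1}\sum\sin^2v_\ell$. Then $0\le f_n(v)\le|v|_H^2/n$, while $f_n(u)\to\E\sin^2u_1>0$ almost surely.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
Conditions i) and ii) are equivalent by lemma \ref{l:basic}, and ii) implies iii) by theorem \ref{t:pos}. If $L=\infty$, we apply theorem \ref{t:neg} and proposition \ref{p:hidden} i). Every Besov sequence norm dominates a multiple of $\sup_\ell e^{-\ell}|v_\ell|$. This gives the stated divergence, and iii) fails.
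\end{proof}

\subsection{Proofs of results in section \ref{s:imaging}}

Let $\phi_{jk}$ and $\chi_{jk}$, $0\le k<2^j$, be the one-dimensional scaling functions and wavelets. Recall that $\sum_k\phi_{jk}=2^{j/2}$. The basis functions of level $j$ are the products $\phi_{jk}\otimes\chi_{jk'}$, $\chi_{jk}\otimes\phi_{jk'}$ and $\chi_{jk}\otimes\chi_{jk'}$. For them,
\[
\ell\asymp4^j,\qquad\gamma_\ell\asymp2^{-j(s-1)},\qquad|\la v,\psi_\ell\ra|\le C2^{-j}\|v\|_{L^\infty}.
\]
In particular $\|v\|_{B^0_\infty}\le C\|v\|_{L^\infty}$. Note also that $H$ is the Sobolev space $H^{s-1}$, and that $\sum\gamma_\ell^2<\infty$.

\begin{proof}[Proof of theorem \ref{t:blur}]
Let $\mathcal R_j$ be the set of indices of the row of functions $\phi_{jk}\otimes\chi_{j0}$, $0\le k<2^j$. We show that the data force a large sum of coefficients along $\mathcal R_j$, although few of these coefficients are nonzero.

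\emph{Step 1: a crude bound.} Fix $1<\sigma<s-1$ and put $\theta=\sigma/(s-1)$. The norm $\|W\|_{H^{-\sigma}}$ has all moments. By interpolation,
\[
|W(\G v)|\le\|W\|_{H^{-\sigma}}\|\G v\|_{H^\sigma}\le C\|W\|_{H^{-\sigma}}\|\G v\|^{1-\theta}J(v)^\theta .
\]
Let $\mathcal E=\|\G\hat u\|^2+\lambda J(\hat u)$. From $I(\hat u)\le I(0)$ we get
\[
\mathcal E/2\le\|\G u\|\,\mathcal E^{1/2}+C\lambda^{-\theta}\|W\|_{H^{-\sigma}}\mathcal E^{(1+\theta)/2}.
\]
Since $\theta<1$, there is $M=M(s)$ with $\E|\hat u|_H^2\le\E J(\hat u)^2\le C\lambda^{-2M}$.

\emph{Step 2: each row is sparse.} Put $p_\ell=\la y-\G\hat u,\G e_\ell\ra$ and $S=\{\ell:\hat u_\ell\ne0\}$. The optimality conditions are
\begin{equation}\label{e:KKT}
|p_\ell|\le\lambda\quad\text{for all }\ell,\qquad p_\ell=\lambda\operatorname{sign}\hat u_\ell\quad\text{for }\ell\in S.
\end{equation}
As $p\in\ell^2$, the set $S$ is finite. Let $\Pi$ be the orthogonal projection onto the span of $\{\G e_\ell:\ell\in S\}$.

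Fix a unit vector $q\in Y$ and replace $y$ by $y+\tau q$. Let $g$ be the resulting change in $\G\hat u$. By \eqref{e:KKT},
\[
\la\tau q-g,g\ra=\sum_\ell\Delta p_\ell\,\Delta\hat u_\ell\ge0 ,
\]
and in particular $\|g\|\le|\tau|$. For small $\tau$ the signs of $\hat u$ on $S$ do not change, by lemma \ref{l:exist}. Then $\Delta p_\ell=0$ on $S$, which means $\Pi g=\tau\Pi q$. Hence
\[
\la q,g\ra/\tau\ge\|g\|^2/\tau^2\ge\|\Pi q\|^2 .
\]
So $\la q,\G\hat u\ra$ is a Lipschitz function of the Gaussian coordinate $W(q)$, with derivative at least $\eps\|\Pi q\|^2$ almost everywhere. Gaussian integration by parts gives
\begin{equation}\label{e:stein}
\eps\,\E\|\Pi q\|^2\le\E\big[W(q)\la q,\G\hat u\ra\big].
\end{equation}

Let $Q$ be the orthogonal projection onto the frequencies $|n_1|>K$, where $K\ge1$ is an integer. Sum \eqref{e:stein} over the first $n$ vectors of an orthonormal basis of the range of $Q$, and let $Q_n$ project onto their span. The right-hand side becomes $\E\sum_\ell\hat u_\ell W(Q_n\G e_\ell)$. We apply the Cauchy--Schwarz inequality, let $n\to\infty$, and use $\eps\ge\lambda$:
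\[
\E\|\Pi Q\|_{HS}^2\le\eps^{-1}\big(\E|\hat u|_H^2\big)^{1/2}\Big(\sum_\ell\|Q\G e_\ell\|^2\Big)^{1/2}\le C\lambda^{-M-1}K^{-a}.
\]

Suppose that $|S\cap\mathcal R_j|>2K+1$. Then some nonzero combination $v=f\otimes\chi_{j0}$ of the $e_\ell$, $\ell\in S\cap\mathcal R_j$, has $\hat f(n)=0$ for all $|n|\le K$. The vector $\G v$ is nonzero and lies in the ranges of both $\Pi$ and $Q$. Thus $\|\Pi Q\|_{HS}\ge1$. Take $K=\lceil\lambda^{-\delta}\rceil$ with a small $\delta>0$, and $a_0=(M+2)/\delta$. By Markov's inequality,
\begin{equation}\label{e:sparse}
\P\big(|S\cap\mathcal R_j|\le2K+1\text{ for all }j\big)\to1 .
\end{equation}

\emph{Step 3: the row sum is large.} The function
\[
\zeta=1\otimes\chi_{j0}=2^{-j/2}\sum_{\ell\in\mathcal R_j}\psi_\ell
\]
has unit norm and satisfies $\G\zeta=\G^*\zeta=\zeta$. Summing the inequalities $|p_\ell|/\gamma_\ell\le\lambda/\gamma_\ell$ over $\mathcal R_j$, we get
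\[
|\la u-\hat u,\zeta\ra|\le\eps|W(\zeta)|+C\lambda2^{j(s-1/2)}.
\]
Choose $j$ with $2^j\asymp\lambda^{\delta-2/(4s-3)}$, so that $\lambda2^{j(2s-3/2)}\asymp\lambda^{\delta(2s-3/2)}$. Since $s>2$ and $\eps^2\le\lambda$, the right-hand side is at most
\[
C(1+|W(\zeta)|)\,\lambda^{5\delta/4}\,2^{-j(s-1)}.
\]
The variable $\la u,\zeta\ra$ is log-concave with standard deviation of order $2^{-j(s-1)}$. Therefore, with probability tending to one,
\[
\Big|2^{-j/2}\sum_{\ell\in\mathcal R_j}\gamma_\ell\hat u_\ell\Big|=|\la\hat u,\zeta\ra|\ge\lambda^\delta2^{-j(s-1)} .
\]
By \eqref{e:sparse}, some $\ell\in\mathcal R_j$ then has $|\hat u_\ell|\ge c\lambda^{2\delta}2^{j/2}$. Hence
\[
\|\hat u\|_{B^t_\infty}\ge c\lambda^{2\delta}2^{j(t-s+5/2)} .
\]
If $\delta$ is small enough, this exceeds $\lambda^{-\beta}$ for small $\lambda$. The last statement of the theorem is the case $t=0$.
\end{proof}

For tomography, let $\bar v(z)=\int_0^1v(z_1,z)\,dz_1$ be the horizontal projection. If $\psi_\ell=\phi_{jk}\otimes\chi_{jk'}$, then $\bar\psi_\ell=2^{-j/2}\chi_{jk'}$. For all other nonconstant basis functions, $\bar\psi_\ell=0$.

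\begin{lemma}\label{l:rough}
Let $D$ be either $\bar u(z+h)-\bar u(z)$ or $\bar u(z+h)-2\bar u(z)+\bar u(z-h)$. For all $z$, all small $h>0$ and all $\delta>0$,
\[
\P\big(|D|\le\delta h^{s-3/2}\big)\le C\delta .
\]
\end{lemma}

\begin{proof}
Up to an additive constant, $\bar u=\sum Z_{jk}\chi_{jk}$, where the $Z_{jk}$ are independent with variance of order $2^{-2j(s-1)}$. Let $j_0$ be the first level whose wavelets have supports of length less than $h$, so that $2^{-j_0}\asymp h$. For $j\ge j_0$, a wavelet that is nonzero at $z$ vanishes at $z\pm h$. Hence
\[
\operatorname{Var}D\ge c\sum_{j\ge j_0}2^{-2j(s-1)}\sum_k\chi_{jk}(z)^2 .
\]
The inner sum equals $\Sigma_{j+1}-\Sigma_j$, where $\Sigma_j=\sum_k\phi_{jk}(z)^2$. We have $\Sigma_j\asymp2^j$, because $\sum_k\phi_{jk}=2^{j/2}$ and boundedly many terms are nonzero at $z$. Summing over a fixed, large enough number of levels gives $\operatorname{Var}D\ge ch^{2s-3}$. Since $D$ is log-concave, the claim follows.
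\end{proof}

\begin{proof}[Proof of theorem \ref{t:xray}]
i) An extreme minimizer has at most $N$ nonzero coefficients. Otherwise some nonzero $g\in\ker\G$ is supported on $N+1$ of them. Then $I(\hat u+\tau g)$ is affine near $\tau=0$, hence constant, which contradicts extremality.

Put
\[
\mathcal V(v)=\sum_{i=0}^{n-1}\big|\bar v(\tfrac{i+1}n)-2\bar v(\tfrac in)+\bar v(\tfrac{i-1}n)\big| .
\]
For $\psi_\ell$ of level $j$ we have $\mathcal V(\psi_\ell)\le C2^j/n$. Indeed, if $2^j\ge n$, the sum has boundedly many nonzero terms and each is bounded. If $2^j<n$, it has at most $Cn2^{-j}$ nonzero terms, each at most $C4^j/n^2$. Consequently,
\begin{equation}\label{e:Vup}
\mathcal V(\hat u)\le CN\|\hat u\|_{L^\infty}/n .
\end{equation}

By lemma \ref{l:rough} and Markov's inequality, with probability at least $1-C\delta$ at least half of the terms of $\mathcal V(u)$ exceed $2\delta n^{3/2-s}$. On this event $\mathcal V(u)\ge\delta n^{5/2-s}$.

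Comparing $I(\hat u)$ with $I(P_mu)$ gives, for every minimizer,
\[
\|\G(\hat u-u)\|^2\le C\big(N\|u-P_mu\|_{L^\infty}^2+\lambda J(P_mu)+\eps^2\|W\|^2\big).
\]
The expectation of the right-hand side is at most $C(Nm^{-\alpha}+\lambda m+\lambda N)$ for some $\alpha=\alpha(s)>0$. For large $n$ we have $N\le n^2$. Taking $m=\lceil n^{3/\alpha}\rceil$ and then $b$ large, the expectation is at most $C/n$. Hence $\mathcal V(\hat u-u)\le4\sqrt n\,\|\G(\hat u-u)\|$ is bounded in probability. Together with \eqref{e:Vup}, this shows that $\|\hat u\|_{L^\infty}\ge c\delta n^{7/2-s}/N$ with probability at least $1-C\delta-o(1)$. As $\delta>0$ is arbitrary, the claim follows.

ii) Let $\Lambda_1,\Lambda_2,\dots$ be distinct non-horizontal lines that are dense among the lines meeting the open square. By injectivity of the Radon transform, their integrals determine a continuous function on the square. At stage $k$ we append to our sequence the horizontal lines at heights $\alpha_k$ and $\alpha_k+h_k$, followed by $\Lambda_k$. All heights lie in $(0,1)$ and are distinct. The height $\alpha_{k+1}$ is fixed before $h_k$ is chosen.

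Let $\mathcal L$ consist of all lines up to and including the one at height $\alpha_{k+1}$, except the one at height $\alpha_k+h_k$. Each line in $\mathcal L$ has a point in the open square that lies on no other. Using bumps near these points, we find smooth functions $g_\Lambda$, $\Lambda\in\mathcal L$, biorthogonal to the integrals over $\mathcal L$. We also find a smooth $g$ whose integrals over all lines in $\mathcal L$ vanish and which has $\bar g(z)=z-\alpha_k$ near $\alpha_k$.

Put $D_k=(\bar u(\alpha_k+h_k)-\bar u(\alpha_k))/h_k$. For small $h_k$, a function of the form
\[
\sum_{\Lambda\in\mathcal L}\Big(\int_\Lambda u\Big)g_\Lambda+\big(D_k+O(\|u\|_{L^\infty})\big)g
\]
has the same integrals as $u$ over $\mathcal L$ and over the line at height $\alpha_k+h_k$. The implied constant does not depend on $h_k$. Suppose that the first $n$ lines include the one at height $\alpha_k+h_k$ but not the one at height $\alpha_{k+1}+h_{k+1}$. Then
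\[
\|u_n^*\|_{B^s_1}\le A_k\big(\|u\|_{L^\infty}+|D_k|\big),
\]
where $A_k\ge1$ is deterministic and independent of $h_k$.

By lemma \ref{l:rough} and $s<5/2$, we can choose $h_k$ so small that $|D_k|\ge k(2A_k)^k$ with probability at least $1-2^{-k}$. Almost surely this holds for all large $k$, and then also $|D_k|\ge\|u\|_{L^\infty}$.

It suffices to treat $t<2$. Write $2=(1-\theta)s+\theta t$ with $\theta\in(0,1)$. Since $\|\bar\psi_\ell'\|_{L^\infty}\le C2^j$, the projection of any $v$ has Lipschitz constant at most $C\|v\|_{B^2_1}$. By H\"older's inequality,
\[
|D_k|\le C\|u_n^*\|_{B^2_1}\le C\,(2A_k|D_k|)^{1-\theta}\,\|u_n^*\|_{B^t_1}^\theta .
\]
Thus $\|u_n^*\|_{B^t_1}\ge c|D_k|(2A_k)^{-(1-\theta)/\theta}\ge ck$ for all large $k$.
\end{proof}

\end{document}
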